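\documentclass[acmsmall,nonacm]{acmart}
\usepackage{stmaryrd}

\newcommand\NS{\mathbb{N}^{\Sigma^*}}
\newcommand\DNS{D(\NS)}
\newcommand\eps{\varepsilon}
\newcommand\sem[1]{\llbracket#1\rrbracket}
\newcommand\amp{\mathbin{\&}}
\newcommand\cmp{\mathbin{;}}
\newcommand\skp{\mathsf{skip}}
\newcommand\fail{\mathsf{fail}}
\newcommand\Var{\mathsf{Var}}
\newcommand\fix[2]{\mathsf{fix}\,#1\,.\,#2}
\newcommand\mset[1]{\{\kern-2pt|#1|\kern-2pt\}}
\newcommand\rest{{\restriction}}

\begin{document}

\title[A Short Proof of a Kleene Theorem]{A Short Proof of the Kleene Theorem
for Probability and Angelic Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ong, Ma, and Kozen proved that finite automata and guarded fixpoint expressions
with probability and angelic nondeterminism define the same distributions over
multisets of strings. We give a short, self-contained proof of this theorem,
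including the fact that both semantics are well defined. It consists of one
lemma about the runs of an automaton, followed by one induction in each
direction.
\end{abstract}

\maketitle

\section{Introduction}

Probabilistic and nondeterministic choice are hard to combine, since the
distribution and powerset monads admit no suitable distributive law \cite{VW06}.
Multisets behave better than sets in this respect \cite{DS21,Jacobs21}. Building
on this, Ong, Ma, and Kozen \cite{OMK} introduced automata and expressions whose
behaviors are probability distributions over multisets of strings. Their main
result is a Kleene theorem: a distribution is the behavior of a finite automaton
if and only if it is the behavior of a closed expression.

In this paper we give a simpler proof of that theorem. The statement and the
definitions are unchanged, and no result of \cite{OMK} is assumed. In particular,
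we prove that the circular equations specifying the two semantics have unique
solutions.

Most of the labor in the original proof is spent on expressions: making sense of
nested fixpoints, and removing sequential composition by substitution. Both tasks
become easy on automata, once we allow terminal states to be labeled with
variables. To compose two automata, redirect the $\skp$ states of the first to
the start of the second. To bind a variable $x$, redirect the $x$ states of an
automaton to its own start. The first operation is correct because a run of the
result is a run of the first automaton followed by independent runs of the
second, which is how composition is defined. The second is correct because the
state equations of the result express the fixpoint equation.

It follows that the semantics of expressions need not be constructed in advance.
The translation into automata constructs it, and shows at the same time that every
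guarded fixpoint is unique. That uniqueness is all we need for the converse
translation.

\subsection{Related Work}

The proof in \cite{OMK} puts a complete ultrametric on behaviors and applies
Banach's theorem to automata, to expressions, and to a third formalism of equation
systems. The case of expressions requires a contraction estimate that tracks
guarded and unguarded variables. Three coinductive arguments then establish a
substitution lemma, the elimination of composition, and the correctness of an
automaton built on subexpressions. The converse uses a metric version of
Beki\'c's theorem. The Kleene theorem is also a subject of Ong's dissertation
\cite{Ong}. Ong and Kozen \cite{OK} recall it and go on to decide equivalence by
polynomial algebra. We know of no proof along other lines.

We keep three ideas from \cite{OMK}. Our runs make precise its informal picture of
independent agents. Our uniqueness argument is its contraction argument for
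automata, written as an induction. Bound variables become back edges, as they do
there. We dispense with metric completeness, the contraction estimate for
expressions, equation systems as a separate formalism, syntactic substitution,
coinduction, Beki\'c's theorem, and the equational axioms.

The other ingredients are classical. Building an automaton by connecting
subautomata with silent edges is Thompson's construction \cite{Thompson68}.
Variables as exits and recursion as feedback appear in Elgot's iterative theories
\cite{Elgot75} and Milner's charts \cite{Milner84}. Schmid, R\'o\.zowski, Silva, and
Rot \cite{SRSR22} extend Milner's treatment to general branching types, for terms
with action prefixing and up to bisimilarity. Unfolding a graph into a fixpoint
term is standard in the theory of regular trees and term graphs
\cite{AK96,Courcelle83}. Placing independent choices on a fixed tree is the usual
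construction of a branching process \cite{Harris63}. Our contribution is to
arrange these tools so that a single existence and uniqueness lemma supports the
whole theorem.

\subsection{Roadmap and Contributions}

\begin{itemize}
\item In \S\ref{sec:basics} and \S\ref{sec:models} we recall the behaviors,
automata, and expressions of \cite{OMK}, and add states labeled with variables.
\item In \S\ref{sec:runs} we show that the runs of an automaton give the unique
solution of its state equations.
\item In \S\ref{sec:kleene} we prove the Kleene theorem. The first direction
yields an automaton of linear size and shows that the semantics of expressions is
well defined. The second is an explicit unfolding.
\item In \S\ref{sec:conclusion} we comment on the scope of the argument.
\end{itemize}

\section{Basics}
\label{sec:basics}

Fix a finite alphabet $\Sigma$. A \emph{multiset} is an element of $\NS$, and
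multisets are added pointwise. We write $\mset u$ for the multiset with a single
occurrence of the string $u$, and $\mset{}$ for the empty multiset. Give $\NS$ the
product $\sigma$-algebra. A \emph{behavior} is a probability measure on $\NS$, and
$\DNS$ is the set of behaviors. The point mass at $\alpha$ is $\delta_\alpha$.

We use three textbook facts \cite{Kallenberg02}: countable families of independent
random elements with prescribed laws exist; Fubini's theorem; and probability
measures that agree on a generating $\pi$-system are equal.

\subsection{Operations on Measures}

For a string $u$, let $u\cdot\alpha$ be the multiset obtained by prefixing $u$ to
every element of $\alpha$. Let $u\cdot\mu$ be the law of $u\cdot X$, where $X$ has
law $\mu$. Let $\mu_1\amp\cdots\amp\mu_k$ be the law of $X_1+\cdots+X_k$, where
the $X_i$ are independent with laws $\mu_i$. For $k=0$ this is $\delta_{\mset{}}$.
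Probabilistic choice is convex combination of measures.

Let $\alpha\rest n$ be the part of $\alpha$ consisting of strings of length less
than $n$. Write $\mu\equiv_n\nu$ if $\alpha\rest n$ has the same law under $\mu$
and under $\nu$. Note that $\mu\equiv_0\nu$ always holds.

\begin{lemma}
\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item[(i)] If $\mu\equiv_n\nu$ for all $n$, then $\mu=\nu$.
\item[(ii)] If $\mu\equiv_n\nu$ and $a\in\Sigma$, then
$a\cdot\mu\equiv_{n+1}a\cdot\nu$.
\item[(iii)] The operation $\amp$ and convex combinations preserve $\equiv_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $\{\alpha\mid\alpha\rest n=\beta\}$, together with $\varnothing$, form a
generating $\pi$-system. This gives (i). For (ii), we have
$(a\cdot\alpha)\rest(n+1)=a\cdot(\alpha\rest n)$. For (iii), truncation commutes
with sums of multisets, and taking image measures is linear.
\end{proof}

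\subsection{Composition}

Given a multiset $\beta$ and a behavior $\nu$, take independent $Z_{u,j}$ of law
$\nu$ and define
\begin{equation}
\label{eq:cmp}
\beta\cdot\nu=\text{the law of }\sum_{u\in\Sigma^*}\sum_{j=1}^{\beta(u)}u\cdot Z_{u,j},
\qquad\quad
(\mu\cmp\nu)(C)=\int(\beta\cdot\nu)(C)\,d\mu(\beta).
\end{equation}
Only prefixes $u$ of a given string contribute to its multiplicity. Thus the
double sum has finite multiplicities and is jointly measurable in $\beta$ and the
$Z_{u,j}$, and the integral exists by Fubini's theorem. The behavior $\mu\cmp\nu$
is the bind of $\mu$ with $-\cdot\nu$ in \cite[\S2]{OMK}. Directly from the
definition, $\delta_{\mset a}\cmp\nu=a\cdot\nu$.

\section{Automata and Expressions}
\label{sec:models}

Let $\Var$ be an infinite set of variables. A \emph{terminal} is an element of
$\Var\cup\{\skp,\fail\}$. An \emph{environment} is a map $\rho:\Var\to\DNS$, which
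we always extend to terminals by
\[
\rho(\skp)=\delta_{\mset\eps},\qquad\rho(\fail)=\delta_{\mset{}}.
\]
We write $\rho[\mu/x]$ for $\rho$ with its value at the variable $x$ changed to
$\mu$.

\subsection{Automata}

An \emph{automaton} has a finite set $S$ of states, one of which is the start
state. Each state $s$ has a label $\ell(s)$ and a list of successors
$t_1,\ldots,t_k$, with repetitions allowed. There is one edge for each entry of
the list. A state is one of the following:
\begin{itemize}
\item a \emph{terminal state}, labeled with a terminal, with $k=0$;
\item an \emph{action state}, labeled with a letter, with $k=1$;
\item a \emph{choice state}, labeled $\amp$, with $k\ge0$;
\item a \emph{probabilistic state}, labeled $\oplus$, with $k\ge1$ and weights
$r_1,\ldots,r_k\ge0$ summing to $1$.
\end{itemize}
Automata are required to be \emph{productive}: every cycle contains an action
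state. An automaton is \emph{closed} if no label is a variable. The closed
automata are those of \cite{OMK}, with multisets and distributions of successors
written out as lists.

Call a path \emph{silent} if none of its edges leaves an action state.
Productivity says that there is no silent cycle. So the greatest length $h(s)$ of
a silent path from $s$ is less than $|S|$, and
\begin{equation}
\label{eq:height}
h(t_i)<h(s)\quad\text{for every successor $t_i$ of a choice or probabilistic state $s$.}
\end{equation}
For an automaton $A$, let $U(A)$ be the set of labels in $\Var\cup\{\skp\}$ that can
be reached from the start state by a silent path.

\subsection{Semantics of Automata}

A \emph{solution} of $A$ under $\rho$ is a map $L:S\to\DNS$ satisfying the
\emph{state equations}
\begin{equation}
\label{eq:state}
L(s)=\begin{cases}
\rho(\ell(s)) & \text{if $s$ is terminal,}\\
a\cdot L(t_1) & \text{if $\ell(s)=a\in\Sigma$,}\\
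L(t_1)\amp\cdots\amp L(t_k) & \text{if $\ell(s)={\amp}$,}\\
\sum_i r_iL(t_i) & \text{if $\ell(s)={\oplus}$.}
\end{cases}
\end{equation}
Lemma~\ref{lem:runs} will show that there is exactly one solution. Its value at
the start state is the \emph{behavior} $\sem A\rho$. If $A$ is closed, the
equations do not depend on $\rho$, and we write $\sem A$ for the behavior and
$\sem s$ for $L(s)$.

\subsection{Expressions}

Expressions are generated by
\[
e\ ::=\ c\mid a\mid e_1\amp e_2\mid e_1\oplus_r e_2\mid e_1\cmp e_2\mid\fix xd,
\]
where $c$ is a terminal, $a\in\Sigma$, $r\in[0,1]$, $x\in\Var$, and $e_1,e_2,d$
are expressions. There are two side conditions. In $e_1\cmp e_2$, the expression
$e_1$ must be \emph{closed}, that is, have no free variables. In $\fix xd$, we must
have $x\notin U(d)$. Here $U(e)\subseteq\Var\cup\{\skp\}$ is the set of symbols
\emph{unguarded} in $e$ in the sense of \cite[\S5.3]{OMK}:
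\begin{gather*}
U(x)=\{x\},\qquad U(\skp)=\{\skp\},\qquad U(\fail)=U(a)=\varnothing,\\
U(e_1\amp e_2)=U(e_1\oplus_re_2)=U(e_1)\cup U(e_2),\qquad
U(\fix xd)=U(d)\setminus\{x\},\\
U(e_1\cmp e_2)=\begin{cases}U(e_2)&\text{if $\skp\in U(e_1)$,}\\
\varnothing&\text{otherwise.}\end{cases}
\end{gather*}
We write $|e|$ for the number of nodes in the syntax tree of $e$.

\subsection{Semantics of Expressions}

The behavior $\sem e\rho$ is specified by the clauses
\begin{equation}
\label{eq:clauses}
\begin{aligned}
\sem c\rho&=\rho(c), &
\sem a\rho&=\delta_{\mset a},\\
\sem{e_1\amp e_2}\rho&=\sem{e_1}\rho\amp\sem{e_2}\rho, &
\sem{e_1\oplus_re_2}\rho&=r\sem{e_1}\rho+(1-r)\sem{e_2}\rho,\\
\sem{e_1\cmp e_2}\rho&=\sem{e_1}\rho\cmp\sem{e_2}\rho, &
\sem{\fix xd}\rho&=\sem d\rho[\sem{\fix xd}\rho/x].
\end{aligned}
\end{equation}
The last clause is circular. Theorem~\ref{thm:toaut} will show that exactly one
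map satisfies \eqref{eq:clauses}, and that for closed $e$ its value $\sem e$ does
not depend on $\rho$.

\section{Runs}
\label{sec:runs}

Fix an automaton and an environment $\rho$. Unfold the automaton from a state $s$
into a tree $T_s$. Its nodes are the finite paths from $s$, and each node carries
the label of the state at which it ends. Let $w(v)$ be the string of letters
labeling the proper ancestors of the node $v$, read from the root.

A \emph{run} consists of the following independent random data:
\begin{itemize}
\item at each probabilistic node, a child selected according to the weights;
\item at each terminal node $v$, a multiset $Y_v$ of law $\rho(\ell(v))$.
\end{itemize}
A node is \emph{live} if each probabilistic node strictly above it has selected
the child that leads to it. The \emph{output} of the run is
\[
X_s=\sum_{v\text{ live and terminal}}w(v)\cdot Y_v.
\]

\begin{lemma}
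\label{lem:runs}
The output $X_s$ is a random element of $\NS$. The map sending $s$ to the law of
$X_s$ is the unique solution of the automaton under $\rho$.
\end{lemma}
\begin{proof}
Among any $|S|$ consecutive edges, one leaves an action state. So a node with
$|w(v)|<n$ has depth less than $n|S|$, and there are finitely many such nodes.
Each multiplicity $X_s(u)$ is therefore a finite sum of $\mathbb N$-valued random
variables, which proves the first claim.

The subtrees below the root of $T_s$ are copies of $T_{t_1},\ldots,T_{t_k}$. Their
outputs $X_1,\ldots,X_k$ have the laws of $X_{t_1},\ldots,X_{t_k}$, and are
independent of each other and of the selection $I$ at the root, if there is one.
In the four cases of \eqref{eq:state}, the output $X_s$ is respectively
\[
Y_{\mathrm{root}},\qquad a\cdot X_1,\qquad X_1+\cdots+X_k,\qquad X_I.
\]
Taking laws gives \eqref{eq:state}.

For uniqueness, let $L$ and $L'$ be solutions. We show that $L(s)\equiv_nL'(s)$ by
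induction on the pair $(n,h(s))$ in lexicographic order. There is nothing to prove
if $n=0$ or $s$ is terminal. At an action state, apply the hypothesis for $n-1$ and
Lemma~\ref{lem:trunc}(ii). At a choice or probabilistic state, the hypothesis for
$n$ applies to all successors by \eqref{eq:height}, and we use
Lemma~\ref{lem:trunc}(iii). By Lemma~\ref{lem:trunc}(i), $L=L'$.
\end{proof}

\section{A Kleene Theorem}
\label{sec:kleene}

\subsection{Expressions to Automata}

To \emph{redirect} a terminal state $q$ to a state $t$ is to turn $q$ into a choice
state whose only successor is $t$. The equation at $q$ then becomes $L(q)=L(t)$.
We use this in two ways.
\begin{itemize}
\item For a closed automaton $A$ and any automaton $B$, form $A\cmp B$ from their
disjoint union by redirecting every $\skp$ state of $A$ to the start of $B$.
\item For an automaton $A$ and a variable $x\notin U(A)$, form $A^x$ by
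redirecting every state labeled $x$ to the start of $A$.
\end{itemize}
In both cases the start state is that of $A$.

\begin{lemma}
\label{lem:seq}
$A\cmp B$ is productive. The set $U(A\cmp B)$ is contained in $U(B)$, and is empty
unless $\skp\in U(A)$. Moreover, $\sem{A\cmp B}\rho=\sem A\cmp\sem B\rho$.
\end{lemma}
\begin{proof}
The new edges go from $A$ to $B$ and no edge returns, so there is no new cycle.
All remaining labels in $\Var\cup\{\skp\}$ are in $B$. A path from the start to
such a label passes through a former $\skp$ state of $A$ and then the start of $B$.
This gives the claim about $U$.

The tree of $A\cmp B$ is the tree of $A$ with a copy of the tree of $B$ attached
below each $\skp$ leaf $v$. Let $Z_v$ be the output of that copy. The $Z_v$ have
law $\nu=\sem B\rho$, and are independent of each other and of the selections made
in the tree of $A$. Those selections determine the set $R$ of live $\skp$ leaves
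of the tree of $A$. Since $A$ is closed, the outputs of $A$ and of $A\cmp B$ are
\[
X=\sum_{v\in R}\mset{w(v)}\qquad\text{and}\qquad X'=\sum_{v\in R}w(v)\cdot Z_v.
\]
The set $R$ contains exactly $X(u)$ leaves $v$ with $w(v)=u$. So, conditional on
the selections in the tree of $A$, the law of $X'$ is $X\cdot\nu$, by
\eqref{eq:cmp}. Since $X$ has law $\sem A$, averaging shows that $X'$ has law
$\sem A\cmp\nu$.
\end{proof}

\begin{lemma}
\label{lem:loop}
$A^x$ is productive and $U(A^x)\subseteq U(A)\setminus\{x\}$. Moreover,
$\sem{A^x}\rho$ is the unique behavior $\mu$ with $\mu=\sem A\rho[\mu/x]$.
\end{lemma}
\begin{proof}
Let $s$ be the start state. No silent path from $s$ uses a new edge, since the
part before the first new edge would show that $x\in U(A)$. This gives the claim
about $U$. It also gives productivity, because a cycle that uses a new edge passes
through $s$.

The equations of $A^x$ and $A$ differ only at the states $q$ labeled $x$ in $A$,
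where $A^x$ requires $L(q)=L(s)$. Hence
\[
L\text{ solves }A^x\text{ under }\rho
\quad\Longleftrightarrow\quad
L\text{ solves }A\text{ under }\rho[L(s)/x].
\]
Apply this from left to right to the solution of $A^x$. It shows that
$\mu=\sem{A^x}\rho$ satisfies $\mu=\sem A\rho[\mu/x]$. Conversely, suppose that
$\mu=\sem A\rho[\mu/x]$, and let $L$ solve $A$ under $\rho[\mu/x]$. Then $L(s)=\mu$,
so $L$ solves $A^x$ under $\rho$, and $\mu=\sem{A^x}\rho$.
\end{proof}

\begin{theorem}
\label{thm:toaut}
Exactly one map $\sem-$ satisfies \eqref{eq:clauses}. It has the following
properties.
\begin{enumerate}
\item[(i)] For each expression $e$ there is an automaton $A_e$ with at most $2|e|$
states such that $\sem e\rho=\sem{A_e}\rho$ for all $\rho$. If $e$ is closed, so
is $A_e$.
\item[(ii)] $\sem{\fix xd}\rho$ is the only behavior $\mu$ with
$\mu=\sem d\rho[\mu/x]$.
\end{enumerate}
\end{theorem}
\begin{proof}
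We build $A_e$ by structural induction, maintaining the invariant that
$U(A_e)\subseteq U(e)$ and that every variable labeling a state of $A_e$ is free
in $e$.
\begin{itemize}
\item $A_c$ is a single state labeled $c$.
\item $A_a$ is a start state labeled $a$ whose successor is a $\skp$ state.
\item $A_{e_1\amp e_2}$ is the disjoint union of $A_{e_1}$ and $A_{e_2}$, with a
new start state labeled $\amp$ whose successors are the two old start states.
For $A_{e_1\oplus_re_2}$, use the label $\oplus$ and the weights $r,1-r$.
\item $A_{e_1\cmp e_2}=A_{e_1}\cmp A_{e_2}$. By the invariant, $A_{e_1}$ is closed.
\item $A_{\fix xd}=(A_d)^x$. By the invariant, $x\notin U(A_d)$.
\end{itemize}
Productivity and the invariant are immediate in the first three cases, and follow
from Lemmas~\ref{lem:seq} and~\ref{lem:loop} in the last two. Each step adds at
most two states.

Now \emph{define} $\sem e\rho=\sem{A_e}\rho$, so that (i) holds. The clauses for
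$c$ and $a$ are instances of \eqref{eq:state}. Those for $\amp$ and $\oplus_r$ are
the equation at the new start state, because a solution of the combined automaton
restricts to a solution of each $A_{e_i}$. The clause for composition is
Lemma~\ref{lem:seq}. The clause for $\mathsf{fix}$, together with (ii), is
Lemma~\ref{lem:loop}.

Any other map satisfying \eqref{eq:clauses} agrees with this one, by structural
induction on $e$ for all $\rho$ at once. In the case of $\mathsf{fix}$, use (ii).
\end{proof}

\subsection{Automata to Expressions}

Choices of arbitrary arity can be written with the binary operators. Let
$e_1\amp\cdots\amp e_k$ be bracketed to the right, with $k=0$ read as $\fail$. Let
\[
\bigoplus_{i=1}^k r_ie_i=\begin{cases}
e_1&\text{if $r_1=1$,}\\
e_1\oplus_{r_1}\bigoplus_{i=2}^k\frac{r_i}{1-r_1}\,e_i&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:clauses}, these expressions denote
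$\sem{e_1}\rho\amp\cdots\amp\sem{e_k}\rho$ and $\sum_ir_i\sem{e_i}\rho$.

Fix a closed automaton, and choose a distinct variable $x_s$ for each state $s$.
We unfold the automaton, stopping whenever a state repeats along a branch. For
$s\in S$ and $P\subseteq S$, define $E(s,P)$ by recursion on $|S\setminus P|$. If
$s\in P$, let $E(s,P)=x_s$. Otherwise, let $e_i=E(t_i,P\cup\{s\})$ for the
successors $t_i$ of $s$, and let
\[
E(s,P)=\fix{x_s}b,\qquad\text{where}\quad
b=\begin{cases}
\ell(s)&\text{if $s$ is terminal,}\\
a\cmp e_1&\text{if $\ell(s)=a\in\Sigma$,}\\
e_1\amp\cdots\amp e_k&\text{if $\ell(s)={\amp}$,}\\
\bigoplus_ir_ie_i&\text{if $\ell(s)={\oplus}$.}
\end{cases}
\]

\begin{lemma}
\label{lem:toexp}
Let $\rho$ be an environment with $\rho(x_t)=\sem t$ for all $t\in S$. Then for
all $s$ and $P$:
\begin{enumerate}
\item[(i)] $E(s,P)$ is an expression with free variables in $\{x_t\mid t\in P\}$;
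\item[(ii)] if $x_t\in U(E(s,P))$, then $h(t)\le h(s)$;
\item[(iii)] $\sem{E(s,P)}\rho=\sem s$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|S\setminus P|$. All three claims are immediate if $s\in P$.
So assume that $s\notin P$ and that the claims hold for the $e_i$.

Suppose $x_t\in U(b)$. Then $s$ is a choice or probabilistic state, and
$x_t\in U(e_i)$ for some $i$. Therefore $h(t)\le h(t_i)<h(s)$, by
\eqref{eq:height}. This proves (ii), and also shows that $x_s\notin U(b)$, which is
the side condition for $\fix{x_s}b$. The left operand of each composition is a
letter, hence closed. The free variables of $b$ are in
$\{x_t\mid t\in P\cup\{s\}\}$, and (i) follows.

Since $\sem{e_i}\rho=\sem{t_i}$ for all $i$, the state equation at $s$ gives
$\sem b\rho=\sem s$. But $\rho=\rho[\sem s/x_s]$, so $\mu=\sem s$ satisfies
$\mu=\sem b\rho[\mu/x_s]$. Theorem~\ref{thm:toaut}(ii) now gives (iii).
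\end{proof}

The two directions combine to give the theorem of \cite{OMK}.

\begin{theorem}[Kleene theorem]
\label{thm:kleene}
For every closed expression $e$ there is a closed automaton $A$ with
$\sem A=\sem e$. For every state $s$ of a closed automaton there is a closed
expression $e_s$ with $\sem{e_s}=\sem s$.
\end{theorem}
\begin{proof}
Take $A=A_e$ from Theorem~\ref{thm:toaut}, and $e_s=E(s,\varnothing)$ from
Lemma~\ref{lem:toexp}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The Kleene theorem for this model rests on two facts about automata. Their state
equations have unique solutions, which accounts for recursion in both directions.
Disjoint subtrees of a run are independent, which accounts for composition.

The proof is insensitive to the exact formulation of guardedness. The first
direction accepts every expression allowed by the definition of $U$. The second
produces only compositions of the form $a\cmp e$, and every occurrence of a
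variable lies within such a composition inside the scope of its binder. So
Theorem~\ref{thm:kleene} also holds for that stricter syntax.

The automaton $A_e$ has linear size, but $E(s,\varnothing)$ can be exponentially
large, and we have not tried to minimize it. We have also left aside the equational
and coalgebraic theories of \cite{OMK}, on which the Kleene theorem does not
depend.

\end{document}
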